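\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\title{Differentiability of Lyapunov exponents for conservative diffeomorphisms with a dominated splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the integrated Lyapunov exponents of a dominated splitting along a family of volume preserving diffeomorphisms. In dimension three we show that they are always $C^1$ in the parameter, with no bunching condition and no regularity assumption on the bundles. In any dimension, the same holds for a uniformly expanded bundle which dominates both lengths and areas in the complementary bundle. This covers all partially hyperbolic symplectomorphisms with two-dimensional center. We also show that differentiability fails in general: for every $\gamma\in(0,1)$ there is a $C^\infty$ family, arbitrarily close to satisfying the area condition, whose exponent and metric entropy are not $\gamma$-H\"older.
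\end{abstract}

\section{Introduction}

Let $f$ be a diffeomorphism of a closed manifold $M$ preserving a smooth probability volume $m$, and let $E\subset TM$ be a continuous invariant bundle. The sum of the Lyapunov exponents in $E$, averaged over $M$, is the \emph{integrated exponent}
\[
\lambda_E(f)=\int_M\log\bigl|\det Df|_{E}\bigr|\,dm .
\]
By the work of Bochi and Viana \cite{Bo02,BV05}, domination is the natural assumption for studying its dependence on $f$. A bundle of a dominated splitting persists under perturbation, and its integrated exponent is then continuous. The bundle itself is in general only H\"older, both in the point and in the map. It is therefore natural to ask whether the integral is more regular than the integrand: is $\lambda_E$ differentiable along smooth conservative families?
\medskip

If one perturbs a dominated linear cocycle over a fixed base map, the exponent is analytic, as shown by Ruelle \cite{Ru79}. For the derivative cocycle the base map moves as well. For Anosov systems this is handled by structural stability and thermodynamic formalism \cite{KKPW89,Co92,Ru97}. Beyond uniform hyperbolicity, Shub and Wilkinson \cite{SW00}, Ruelle \cite{Ru03} and Dolgopyat \cite{Do04} expanded the exponents at algebraic maps, whose invariant bundles are smooth. Pugh, Shub and Wilkinson \cite{PSW04} showed that, under a bunching condition, the unstable bundle can be differentiated along the center and along certain curves in parameter space. More recently, Dragi\v cevi\'c and Hafouta \cite{DH26} obtained linear response for skew products with a varying base, provided the base contracts slowly enough.

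To our knowledge, the most general result on the question is due to Saghin, Valenzuela-Henr\'iquez and V\'asquez \cite{SVV20}. Suppose that $E$ and its invariant complement are H\"older, with exponents $\alpha$ and $\beta$. They prove that $\lambda_E$ is differentiable at $f$ along $C^3$ families if $\alpha+\beta>1$, and $(\alpha+\beta)$-H\"older at $f$ if $\alpha+\beta<1$. For a general dominated splitting, $\alpha$ and $\beta$ can be arbitrarily small. This leaves the question open already in dimension three, and we know of no earlier non-differentiable example in any dimension.
\medskip

We show that the answer is yes in dimension three, and no in general. Our positive result (Theorem \ref{thm:main}) does not involve H\"older exponents. It applies to a splitting $E\oplus F$ as soon as $E$ is uniformly expanded and dominates both $F$ and $\wedge^2F$.

The approach is the following. The formal derivative of $\lambda_E$, which appears in \cite{SVV20}, pairs $F$ with a derivative of $E$. We replace $E$ and $F$ by the forward and backward iterates of two smooth plane fields. By cone contraction these converge in $C^0$, but their $C^1$ norms may grow exponentially. The forward iterates nevertheless keep a few convergent derivatives, namely those along $E$ and the divergence. After integrating by parts, the derivatives of the backward iterates occur only in expressions which are \emph{antisymmetric} in two vectors of $F$. These are governed by the growth of areas in $F$.

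Conditions on $\wedge^2F$ are familiar from the integrability problem for invariant bundles, see Hammerlindl \cite{Ha11} and Luzzatto, T\"ureli and War \cite{LTW14,LTW16}. The asymptotic involutivity of backward iterates (Lemma \ref{lem:back}(1) below) is a known idea from that work. Our main new estimate is Lemma \ref{lem:bracket}. When $\dim E=1$ it amounts to bounding the L\'evy area, in the sense of rough paths \cite{Ly98}, of the field $F$ along unstable curves. No rough path theory is needed.
\medskip

The paper is organized as follows. In Section \ref{sec:cone} we state the hypotheses and differentiate the finite time exponents. In Section \ref{sec:diff} we prove the differentiability theorem and a formula for the derivative. In Section \ref{sec:app} we apply it and construct the counterexample. Appendix \ref{app} collects the elementary cone estimates that we use.
\medskip

We close the introduction with three classes of examples. A \emph{$C^r$ conservative family} is a family $(f_t)$ of $m$-preserving diffeomorphisms, indexed by an open interval containing $0$, such that $(t,x)\mapsto f_t(x)$ is $C^r$. The bundles of a dominated splitting are listed from the most expanded to the least expanded.

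\begin{example}\label{ex:three}
$\dim M=3$, and $f_0$ has a dominated splitting into two or three bundles. A two-dimensional bundle is allowed to expand some vectors and contract others, with no further splitting, as in the examples of Bonatti and Viana \cite{BoV00}.
\end{example}

\begin{example}\label{ex:codim}
$M$ has any dimension, and $f_0$ has a dominated splitting $E\oplus F$ with $E$ uniformly expanded and $\dim F\le2$.
\end{example}

\begin{example}\label{ex:symp}
$f_0$ is a partially hyperbolic symplectomorphism, with splitting $E^u\oplus E^c\oplus E^s$, where $\dim E^u=\dim E^s$ and $\dim E^c=2$. One may take the product of a standard map with any hyperbolic automorphism of $\T^2$ in $SL(2,\Z)$ which dominates it, however slightly.
\end{example}

\begin{theorem}\label{thm:ex}
Let $(f_t)$ be a $C^2$ conservative family, with $f_0$ as in one of the three examples. Then the integrated exponent of each bundle of the splitting is a $C^1$ function of $t$ near $0$. If the family is $C^3$, the derivative is H\"older continuous.
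\end{theorem}

Domination alone, on the other hand, guarantees no fixed H\"older exponent.

\begin{theorem}\label{thm:cusp}
Let $\gamma,\eta\in(0,1)$ and $d\ge12$. There is a $C^\infty$ conservative family $(f_t)$ of partially hyperbolic diffeomorphisms of a closed $d$-manifold, with a dominated splitting $E_t\oplus F_t$ in which $E_t$ is a uniformly expanded line, and there are constants $c,C>0$, such that:
\begin{enumerate}
\item The exponent $\lambda(t)=\lambda_{E_t}(f_t)$ satisfies $\lambda(t)\ge\lambda(0)+c|t|^\gamma$ for all small $t$.
\item The metric entropy satisfies $h_m(f_t)-h_m(f_0)=2(\lambda(t)-\lambda(0))$.
\item At every point and for all $n\ge0$, $\ \|\wedge^2Df_t^n|_{F_t}\|\le C2^{-n}\|Df_t^n|_{E_t}\|^{1+\eta}$.
\end{enumerate}
\end{theorem}

\begin{rem}\leavevmode
\begin{itemize}
\item With $\eta=0$, item 3 would give the area condition of Theorem \ref{thm:main}. The power $1$ in that condition is therefore optimal.
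\item When all exponents in $F_t$ are nonpositive almost everywhere, $\lambda_{E_t}(f_t)$ is the metric entropy, by Pesin's formula \cite{Pe77}. In that case Theorem \ref{thm:main} shows that the entropy is $C^1$.
\item The criterion of \cite{SVV20} applies to any common invariant measure, while our proof uses that $m$ is a volume. We do not decide whether non-differentiable examples exist in dimensions $4$ to $11$.
\end{itemize}
\end{rem}

\section{A cone-contracting derivative cocycle}\label{sec:cone}

Fix a Riemannian metric on $M$ whose volume is $m$, with Levi-Civita connection $\nabla$. Let $(f_t)$ be a $C^2$ conservative family. We assume that $f=f_0$ has a continuous invariant splitting $TM=E\oplus F$, with $k=\dim E$, and that there are $C_0\ge1$ and $\theta\in(0,1)$ such that for all $x\in M$ and $n\ge0$:
\begin{enumerate}
\item[(H1)] (expansion) $\ \|(Df^n|_{E_x})^{-1}\|\le C_0\theta^n$.
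\item[(H2)] (domination) $\ \|Df^n|_{F_x}\|\;\|(Df^n|_{E_x})^{-1}\|\le C_0\theta^n$.
\item[(H3)] (area domination) $\ \|\wedge^2Df^n|_{F_x}\|\;\|(Df^n|_{E_x})^{-1}\|\le C_0\theta^n$.
\end{enumerate}
By (H2) the splitting has a continuation $E_t\oplus F_t$, continuous in $(t,x)$, see \cite[Appendix B]{BDV05}. The three left-hand sides are submultiplicative, so each hypothesis says that one of them is less than $1/2$ on $M$ for some $n$. After increasing $C_0$ and $\theta$, the hypotheses thus hold for all $t$ in a compact interval $I$ around $0$.

From now on $t\in I$, and we usually omit it from the notation. The letters $C,\Lambda>1$ denote constants which depend only on the family and on the choices made below. They may change from line to line. We put
\[
\lambda(t)=\lambda_{E_t}(f_t),\qquad X=X_t=(\partial_tf_t)\circ f_t^{-1}.
\]
The vector field $X$ is $C^1$ and divergence free.
\medskip

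Let $\varepsilon=1/(2C_0)$. Shrinking $I$, we choose smooth plane fields $\V_0$ and $\F_0$, independent of $t$, which have slope at most $\varepsilon$ with respect to $E_t$ and $F_t$ respectively (slopes are defined in Appendix \ref{app}). Set
\[
\V_n=f^n_*\V_0,\qquad \F_l=f^{-l}_*\F_0,\qquad\F_\infty=F .
\]
For finite $n,l$ these are $C^1$ plane fields. Let $R_n$ be the projection onto $\V_n$ along the fixed field $\F_0$. By Lemma \ref{lem:cone}, the fields $\V_n$ and $\F_l$ are uniformly transverse and converge to $E$ and $F$ at rate $\theta$. Together with the chain rule, this gives
\begin{equation}\label{eq:R}
\|R_n\|\le C,\qquad \|R_{n+1}-R_n\|\le C\theta^n,\qquad\|\nabla R_n\|\le C\Lambda^n .
\end{equation}

Let now $\V$ be any $C^1$ field of $k$-planes and $\F$ a continuous complement. Choose local $C^1$ frames $(V_i)$ of $\V$ whose transition matrices have determinant $\pm1$. Let $(\alpha^i)$ be the dual $1$-forms which vanish on $\F$, and define
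\begin{equation}\label{eq:J}
J(\V,\F)=\int_M\sum_{i=1}^k\alpha^i([V_i,X])\,dm .
\end{equation}
Changing the frame by a matrix function $G$ subtracts $X(\log|\det G|)$ from the integrand. So the integrand is globally defined. Since $\dv X=0$, the integral does not depend on the system of frames.

We write $J_{n,l}=J(\V_n,\F_l)$. If $(e_i)$ is a local orthonormal frame of $\V_0$ and $P$ is the projection onto $\V_n$ along $\F_l$, we may take $V_i=R_ne_i$ and $\alpha^i=\langle e_i,R_0P\,\cdot\,\rangle$. Hence
\begin{equation}\label{eq:crude}
|J_{n,l}|\le C\Lambda^n\|X\|_{C^1},\qquad |J_{n,l}-J_{n,\infty}|\le C\Lambda^n\theta^l\|X\|_{C^1}.
\end{equation}

\begin{lemma}\label{lem:finite}
The functions $a_N(t)=\int_M\log\bigl|\det(R_0Df_t^N|_{\V_0})\bigr|\,dm$ are $C^1$, and
\[
\lim_{N\to\infty}\frac{a_N}N=\lambda,\qquad a_N'=\sum_{n=1}^NJ_{n,N-n}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cone}, the determinant equals $\det Df^N|_E$ up to a factor bounded away from $0$ and $\infty$. This gives the limit. The function $a_N$ is $C^1$ because $Df_t(x)$ is $C^1$ in $(t,x)$.

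Let $\Omega_0=\bigwedge_i\langle e_i,R_0\,\cdot\,\rangle$, a $k$-form defined up to sign. The integrand of $a_N$ is the logarithm of $|((f^N)^*\Omega_0)(e_1,\dots,e_k)|$. We differentiate the $N$ factors of $f_t^N$ one at a time. Write $f_{t+s}=h_s\circ f_t$, so that $\partial_sh_s=X$ at $s=0$. After the change of variables $y=f^nx$, the $n$-th factor contributes
\[
\int_M\frac{(L_X\Omega)(V_1,\dots,V_k)}{\Omega(V_1,\dots,V_k)}\,dm,
\qquad \Omega=(f^{N-n})^*\Omega_0,\quad V_i=f^n_*e_i .
\]
The form $\Omega$ is a multiple of $\alpha^1\wedge\dots\wedge\alpha^k$, where the $\alpha^i$ are dual to the $V_i$ and vanish on $\F_{N-n}$. The integrand therefore equals $X\bigl(\log|\Omega(V_1,\dots,V_k)|\bigr)+\sum_i\alpha^i([V_i,X])$, and the first term has integral zero.
\end{proof}

The bounds \eqref{eq:crude} are too weak to pass to the limit in $a_N'/N$. The purpose of the next section is to remove the factor $\Lambda^n$.

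\section{Differentiability of the exponent}\label{sec:diff}

We keep the notation of Section \ref{sec:cone}.

\begin{theorem}\label{thm:main}
Let $(f_t)$ be a $C^2$ conservative family such that $f_0$ satisfies {\rm(H1)--(H3)}. Then $\lambda$ is $C^1$ near $0$, and
\[
\lambda'(t)=\lim_{n\to\infty}J\bigl((f_t^n)_*\V_0,F_t\bigr),\qquad|\lambda'(t)|\le C\|X_t\|_{C^1}.
\]
The convergence is exponential and uniform in $t$. If the family is $C^3$, then $\lambda'$ is H\"older continuous.
\end{theorem}

The proof has three steps:
\begin{enumerate}
\item Using (H1) and (H2), we find derivatives of $\V_n$ which converge exponentially fast.
\item Using (H3), we bound certain integrated Lie brackets involving $\F_l$, uniformly in $l$.
\item We express $J_{n+1,l}-J_{n,l}$ through these two kinds of quantities.
\end{enumerate}
Throughout, $H=Df^{-1}\nabla Df$ is the Hessian of $f$. It is a bounded symmetric bilinear map $T_xM\times T_xM\to T_xM$, and $\nabla_{Df\,w}(f_*Y)=Df\bigl(\nabla_wY+H(w,Y)\bigr)$ for every $C^1$ vector field $Y$. Iterating, we get
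\begin{equation}\label{eq:chain}
Df^{-n}\,\nabla_{Df^nw}(f^n_*Y)=\nabla_wY+\sum_{j=0}^{n-1}Df^{-j}H(Df^jw,Df^jY).
\end{equation}
For a field of endomorphisms $R$ we write $(\dv R)(z)=\tr\bigl(w\mapsto(\nabla_wR)z\bigr)$, so that
\begin{equation}\label{eq:div}
\dv(RY)=(\dv R)(Y)+\tr(w\mapsto R\nabla_wY).
\end{equation}

\subsection{Forward iterates}

\begin{lemma}\label{lem:forward}
There is $\kappa\in[\theta,1)$ with the following property. Let $n\ge0$, $\sigma\in[0,1]$, $\Delta=R_{n+1}-R_n$ and $R=R_n+\sigma\Delta$. Then for every unit vector $z$,
\begin{gather}
\|R\|+\|\nabla_{Rz}R\|+\|\dv R\|\le C,\label{eq:F1}\\
\|\Delta\|+\|\nabla_{\Delta z}R\|+\|\nabla_{Rz}\Delta\|+\|\dv\Delta\|\le C\kappa^n.\label{eq:F2}
\end{gather}
\end{lemma}

\begin{proof}
We first compute $\nabla R_n$. If $Y$ is tangent to $\F_0$, then $R_nY=R_0Y=0$. Since $R_nR_0=R_n$, we get $(\nabla_wR_n)Y=R_n(\nabla_wR_0)Y$. If $Y$ is tangent to $\V_0$ and $V=f^n_*Y$, then $(\nabla_wR_n)V=(1-R_n)\nabla_wV$, and \eqref{eq:chain} applies. In the resulting formula, $\nabla_wY$ may be replaced by $(\nabla_wR_0)Y$, because the difference lies in $\V_0$. Thus
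\[
(\nabla_wR_n)z=\sum_{j=0}^nG_{n,j}(w,z)+G_n'(w,z),
\]
where $G_{n,0}(w,z)=R_n(\nabla_wR_0)(1-R_n)z$ and
\[
G_{n,j}(w,z)=(1-R_n)\,Df^jH(Df^{-j}w,Df^{-j}R_nz),\qquad1\le j\le n.
\]
The term $G'_n$ is given by the last expression with $j=n$ and with $\nabla R_0$ in place of $H$.

We claim that for $|z|=1$,
\begin{equation}\label{eq:G}
|G_{n,j}(w,z)|\le C\theta^j|Df^{-j}w|,\qquad|\tr G_{n,j}(\,\cdot\,,z)|\le C\theta^j,
\end{equation}
and that $G'_n$ satisfies the same bounds with $j=n$. This is clear for $G_{n,0}$. For the other terms, the map $(1-R_n)Df^j$ vanishes on $\V_{n-j}$, which is uniformly transverse to $F$. Its norm is therefore at most $C\|Df^j|_F\|$. By Lemma \ref{lem:cone},
\begin{equation}\label{eq:backv}
|Df^{-j}R_nz|\le C\|(Df^j|_E)^{-1}\|\le C\theta^j .
\end{equation}
Both cocycle norms are taken at $f^{-j}x$, where $x$ is the base point of $z$. So (H2) gives the first bound. For the second, $G_{n,j}(\cdot,z)$ is conjugate by $Df^j$ to
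\[
w\mapsto\bigl(Df^{-j}(1-R_n)Df^j\bigr)\,H(w,Df^{-j}R_nz).
\]
The first factor is the projection onto $\F_j$ along $\V_{n-j}$, which is bounded. Now \eqref{eq:backv} proves the claim.

Summing \eqref{eq:G} and using \eqref{eq:backv}, we find that $\nabla_{R_nz}R_n$ and $\dv R_n$ are bounded. To compare the indices $n$ and $n+1$, note that there is $\kappa\in[\theta,1)$ with
\begin{equation}\label{eq:min}
\sum_{j\ge0}\min(\theta^j,\Lambda^j\theta^n)\le C\kappa^n.
\end{equation}
Indeed, the minimum is at most $(\theta^{1-s}\Lambda^s)^j\theta^{sn}$, and we may take $s>0$ small.

The term $G_{n,j}$ depends on $n$ only through $R_n(x)$. By \eqref{eq:R}, passing from $n$ to $n+1$ changes $G_{n,j}(R_nz,\cdot)$ and $\tr G_{n,j}(\cdot,z)$ by $O(\Lambda^j\theta^n)$, for $j\le n$. By \eqref{eq:G} the changes are also $O(\theta^j)$. The terms $G_{n+1,n+1}$, $G_n'$ and $G_{n+1}'$ contribute $O(\theta^n)$. Hence
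\[
\|\nabla_{R_{n+1}z}R_{n+1}-\nabla_{R_nz}R_n\|+\|\dv\Delta\|\le C\kappa^n .
\]
For $j\le n+1$, \eqref{eq:R} and \eqref{eq:backv} give $|Df^{-j}\Delta z|\le C\min(1,\Lambda^j\theta^n)$. By \eqref{eq:G} and \eqref{eq:min},
\[
\|\nabla_{\Delta z}R_n\|+\|\nabla_{\Delta z}R_{n+1}\|\le C\kappa^n.
\]
Consequently $\nabla_{R_nz}\Delta=\nabla_{R_{n+1}z}R_{n+1}-\nabla_{R_nz}R_n-\nabla_{\Delta z}R_{n+1}$ is $O(\kappa^n)$ as well. The lemma follows by expanding $R=R_n+\sigma\Delta$.
\end{proof}

\subsection{Backward iterates and a bracket estimate}\label{sub:back}

A convex combination of projections with kernel $\F_0$ is again a projection with kernel $\F_0$. The $R_n$ converge uniformly to the projection onto $E$ along $\F_0$. So there is $n_0$ such that, for $n\ge n_0$ and $\sigma\in[0,1]$, the image $\V$ of $R=R_n+\sigma\Delta$ has slope at most $\varepsilon$. We fix such $n$ and $\sigma$. The constants below do not depend on them.

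Let $P_l$ be the projection onto $\V$ along $\F_l$, and let $Q_l=1-P_l$. In particular $P_0=R$. For a $C^1$ vector field $Y$ put
\[
\|Y\|_\V=\sup|Y|+\sup\{|\nabla_vY|:v\in\V,\ |v|=1\}.
\]
If $U$ is tangent to $\V$, then $U=RU$. Since $Q_lR=0$, this gives
\begin{equation}\label{eq:II}
Q_l\nabla_wU=Q_l(\nabla_wR)U .
\end{equation}
For $w\in T_xM$ and $y\in\F_l(x)$ define
\[
B_l(w,y)=P_l\nabla_wY\in\V,\qquad\tau_l(y)=\tr\bigl(B_l(\,\cdot\,,y)|_\V\bigr),
\]
where $Y$ is any extension of $y$ tangent to $\F_l$. These tensors may grow exponentially with $l$, but their antisymmetric combinations do not.

\begin{lemma}\label{lem:back}\leavevmode
\begin{enumerate}
\item For $y,y'\in\F_l$, we have $|B_l(y,y')-B_l(y',y)|\le C\theta^l|y||y'|$.
\item Let $W=P_{l+1}-P_l$ and $p\in\{l,l+1\}$. For $y,y'\in\F_p$ put
\[
\Theta(y,y')=B_p(Wy',y)-B_p(Wy,y')+\tau_p(y)Wy'-\tau_p(y')Wy .
\]
Then $|\Theta(y,y')|\le C(l+1)\theta^l|y||y'|$.
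\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p$ and $y,y'\in\F_p$. For $0\le j\le p$ write $y_j=Df^jy$, $y'_j=Df^jy'$ and $\V^j=f^j_*\V$. By Lemma \ref{lem:cone} and (H3),
\begin{equation}\label{eq:area}
\|Df^{-j}|_{\V^j}\|\;|y_j\wedge y_j'|\le C\theta^j|y||y'| .
\end{equation}
The map $P^j=Df^jP_pDf^{-j}$ is the projection onto $\V^j$ along $\F_{p-j}$, so it is bounded. Apply $P_p$ to \eqref{eq:chain}, with $p$ in place of $n$ and with $Y$ tangent to $\F_p$. Since $f^p_*Y$ is tangent to $\F_0$, we obtain
\begin{equation}\label{eq:B}
B_p(w,y)=\sum_{j=0}^pDf^{-j}h_j(Df^jw,y_j),
\end{equation}
where $h_j=-P^jH$ for $j<p$, and $h_p(w,y)=-P^p(\nabla_wR_0)y$. The $h_j$ are uniformly bounded bilinear maps with values in $\V^j$.

For the first statement take $p=l$. As $H$ is symmetric, only the term $j=l$ survives antisymmetrization. That term is bounded by \eqref{eq:area}.

For the second, put $W_j=Df^jWDf^{-j}$. For $j\le l$ this is the difference of the projections onto $\V^j$ along $\F_{l+1-j}$ and along $\F_{l-j}$. Hence $\|W_j\|\le C\theta^{l-j}$. The same bound holds for $j=l+1$, since $W_{l+1}=Df\,W_lDf^{-1}$. Traces are invariant under conjugation, so \eqref{eq:B} gives $\tau_p(y)=\sum_j\zeta_j(y_j)$, where the linear forms $\zeta_j(u)=\tr\bigl(h_j(\cdot,u)|_{\V^j}\bigr)$ are uniformly bounded. Therefore $\Theta(y,y')=\sum_{j=0}^pDf^{-j}\Theta_j(y_j,y'_j)$, with
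\[
\Theta_j(u,u')=h_j(W_ju',u)-h_j(W_ju,u')+\zeta_j(u)W_ju'-\zeta_j(u')W_ju .
\]
Each $\Theta_j$ is bilinear and antisymmetric, takes values in $\V^j$, and has norm at most $C\theta^{l-j}$. So $|\Theta_j(y_j,y_j')|\le C\theta^{l-j}|y_j\wedge y_j'|$. By \eqref{eq:area}, each of the $p+1$ terms of the sum is at most $C\theta^l|y||y'|$.
\end{proof}

We will use the following integration by parts. For $C^1$ vector fields $U,U'$ and a smooth $1$-form $\beta$, the identity $[U,U']=\nabla_UU'-\nabla_{U'}U$ gives
\begin{equation}\label{eq:ibp}
\int_M\beta([U,U'])\,dm=-\int_M\Bigl((\nabla_U\beta)(U')+\beta\bigl(\nabla_{U'}U+(\dv U)\,U'\bigr)\Bigr)dm .
\end{equation}
The right-hand side contains no derivative of $U'$.

\begin{lemma}\label{lem:bracket}
For all $C^1$ vector fields $Y,Y'$, all smooth $1$-forms $\beta$ and all $l\ge0$,
\[
\Bigl|\int_M\beta([P_lY,P_lY'])\,dm\Bigr|\le C\,\|\beta\|_{C^1}\|Y\|_\V\|Y'\|_\V .
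\]
\end{lemma}

\begin{proof}
Normalize the three norms to be $1$, and call the integral $A_l$. We have $|A_0|\le C$, by \eqref{eq:F1} and $P_0=R$. With $W=P_{l+1}-P_l$, bilinearity gives
\begin{equation}\label{eq:Adiff}
A_{l+1}-A_l=\frac12\sum_{p\in\{l,l+1\}}\int_M\beta\bigl([P_pY,WY']-[P_pY',WY]\bigr)\,dm .
\end{equation}
For $v\in\V$, using \eqref{eq:II} and \eqref{eq:F1},
\[
\nabla_v(P_pY)=Q_p\nabla_v(P_pY)+P_p\nabla_vY-P_p\nabla_v(Q_pY)=-B_p(v,Q_pY)+O(|v|).
\]
Next apply \eqref{eq:div} to $P_pY=RP_pY$. The map whose trace appears there takes values in $\V$, so the trace may be computed on $\V$. By \eqref{eq:F1} and the previous line,
\[
\dv(P_pY)=-\tau_p(Q_pY)+O(1).
\]
The same formulae hold for $Y'$. Moreover $W$ takes values in $\V$, $W=WQ_p$ and $\|W\|\le C\theta^l$. By \eqref{eq:ibp}, the integral in \eqref{eq:Adiff} thus equals
\[
\int_M\beta\bigl(\Theta(Q_pY,Q_pY')\bigr)\,dm+O(\theta^l).
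\]
Lemma \ref{lem:back} now gives $|A_{l+1}-A_l|\le C(l+1)\theta^l$, which is summable.
\end{proof}

\subsection{Convergence of the derivatives}

\begin{prop}\label{prop:key}
For all $n,l\ge0$ we have $|J_{n+1,l}-J_{n,l}|\le C\kappa^n\|X\|_{C^1}$.
\end{prop}

\begin{proof}
For $n<n_0$ this follows from \eqref{eq:crude}. Let $n\ge n_0$, and let $R$ and $\V$ depend on $\sigma$ as in \S\ref{sub:back}. It suffices to bound $\partial_\sigma J(\V,\F_l)$. Write $P=P_l$ and $Q=Q_l$.

In \eqref{eq:J} we use the frames $V_i=Re_i$. As $\Delta$ vanishes on $\F_0$, we have $\partial_\sigma V_i=\Delta V_i$, and so $\partial_\sigma\alpha^i=-\sum_j\alpha^i(\Delta V_j)\alpha^j$. Using $Q\Delta V_i=\Delta V_i-\sum_j\alpha^j(\Delta V_i)V_j$, we find
\begin{align*}
\partial_\sigma\sum_i\alpha^i([V_i,X])
&=\sum_i\alpha^i([\Delta V_i,X])-\sum_{i,j}\alpha^i(\Delta V_j)\,\alpha^j([V_i,X])\\
&=\sum_i\alpha^i([Q\Delta V_i,X])-X\bigl(\tr(P\Delta)\bigr).
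\end{align*}
The last term has integral zero. On vector fields tangent to $\F_l$, the operation $T(Y)=P[Y,X]$ is tensorial. The remaining sum is thus the trace of the endomorphism $TQ\Delta$ of $TM$.

By a partition of unity, fix once and for all finitely many smooth vector fields $Z_a$ and $1$-forms $\beta^a$ with $\sum_aZ_a\otimes\beta^a=\mathrm{Id}$. Then
\begin{equation}\label{eq:dJ}
\partial_\sigma J(\V,\F_l)=\sum_a\int_M\beta^a\bigl(P[QS_a,X]\bigr)\,dm,\qquad S_a=\Delta Z_a .
\end{equation}
We drop the index $a$. By \eqref{eq:F2} and \eqref{eq:div},
\begin{equation}\label{eq:S}
\|S\|_\V+\sup|\dv S|+\sup\|\nabla_SR\|\le C\kappa^n .
\end{equation}
Writing $X=QX+PX$ and $QS=S-PS$, we have
\[
P[QS,X]=P[QS,QX]-Q[S,PX]+Q[PS,PX]+[S,PX]-[PS,PX].
\]
Each of the five terms contributes $O(\kappa^n\|X\|_{C^1})$ to \eqref{eq:dJ}:
\begin{itemize}
\item We have $P[QS,QX]=B_l(QS,QX)-B_l(QX,QS)$, and Lemma \ref{lem:back}(1) applies.
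\item By \eqref{eq:II}, $Q[S,PX]=Q(\nabla_SR)PX-Q\nabla_{PX}S$, which is bounded by \eqref{eq:S}.
\item By \eqref{eq:II}, $Q[PS,PX]=Q(\nabla_{PS}R)PX-Q(\nabla_{PX}R)PS$, which is bounded by \eqref{eq:F1} and \eqref{eq:S}.
\item For $[S,PX]$, use \eqref{eq:ibp} with $U=S$ and $U'=PX$, and then \eqref{eq:S}.
\item For $[PS,PX]$, use Lemma \ref{lem:bracket} and \eqref{eq:S}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:crude}, Proposition \ref{prop:key} also holds for $l=\infty$. Hence $J_{n,\infty}(t)$ converges at rate $\kappa^n$, uniformly in $t$, to a limit $D(t)$ with $|D(t)|\le C\|X_t\|_{C^1}$. For every $r\le n$,
\[
|J_{n,l}-D|\le|J_{n,l}-J_{r,l}|+|J_{r,l}-J_{r,\infty}|+|J_{r,\infty}-D|\le C(\kappa^r+\Lambda^r\theta^l).
\]
Take $r=\lfloor s\min(n,l)\rfloor$, with $s\in(0,1)$ so small that $\Lambda^s\theta<1$. We get $\rho<1$ such that
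\[
|J_{n,l}-D|\le C\rho^{\min(n,l)} .
\]
By Lemma \ref{lem:finite}, $|a_N'/N-D|\le C/N$ on $I$, while $a_N/N\to\lambda$. So $\lambda$ is $C^1$ and $\lambda'=D$.

Suppose finally that the family is $C^3$. The action of $(f_t)$ on the product of $I$ with a Grassmann bundle of $M$ is then $C^2$. By the chain rule, $\V_n$ and $\F_n$ have $C^2$ norm at most $C\Lambda^n$ as functions of $(t,x)$. Thus $J_{n,n}$ is $C\Lambda^n$-Lipschitz in $t$, for a larger $\Lambda$, and
\[
|D(t)-D(t')|\le C\bigl(\rho^n+\Lambda^n|t-t'|\bigr)\qquad\text{for all }n .
\]
Choosing $n$ with $\Lambda^n$ comparable to $|t-t'|^{-1/2}$ proves that $D$ is H\"older.
\end{proof}

\section{Dynamical applications and a counterexample}\label{sec:app}

\subsection{Proof of Theorem \ref{thm:ex} (for Examples \ref{ex:three}, \ref{ex:codim} and \ref{ex:symp})}

We write $\asymp$ for equality up to a factor bounded away from $0$ and $\infty$. For a continuous invariant splitting $E\oplus F$, invariance of the volume gives
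\begin{equation}\label{eq:vol}
\bigl|\det Df^n|_E\bigr|\cdot\bigl|\det Df^n|_F\bigr|\asymp1,\qquad\lambda_E+\lambda_F=0 .
\end{equation}

In Example \ref{ex:codim}, (H1) and (H2) are assumed. If $\dim F=1$, then (H3) is empty. If $\dim F=2$, then $\|\wedge^2Df^n|_F\|=|\det Df^n|_F|$ is bounded, by \eqref{eq:vol} and (H1). So (H3) follows from (H1). Theorem \ref{thm:main} applies to $\lambda_E$, and $\lambda_F=-\lambda_E$.
\medskip

In Example \ref{ex:three}, consider first a splitting $E\oplus F$ with $\dim E=1$. By \eqref{eq:vol} and domination,
\[
1\le C\|Df^n|_E\|\,\|Df^n|_F\|^2\le C\theta^{2n}\|Df^n|_E\|^3 .
\]
So $E$ is uniformly expanded, and we are in the previous case. If $\dim E=2$, we apply this to the family $(f_t^{-1})$. If there are three bundles, these two cases cover the first and the last bundle, and the three exponents add up to zero.
\medskip

In Example \ref{ex:symp}, the singular values of $Df^n$ for a compatible metric come in reciprocal pairs. By domination, the two middle ones are comparable to the singular values of $Df^n|_{E^c}$. Hence $|\det Df^n|_{E^c}|\asymp1$. Take $E=E^u$ and $F=E^c\oplus E^s$. Since
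\[
\wedge^2F=\wedge^2E^c\oplus(E^c\wedge E^s)\oplus\wedge^2E^s
\]
and $E^s$ is contracted, we have $\|\wedge^2Df^n|_F\|\le C(1+\|Df^n|_F\|)$. So (H3) follows from (H1) and (H2), and $\lambda_{E^u}$ has the stated regularity. The inverse family gives the result for $E^s$, and $\lambda_{E^c}=-\lambda_{E^u}-\lambda_{E^s}$.\qed

\subsection{A family with a cusp: proof of Theorem \ref{thm:cusp}}

We build a base map, a dominated cocycle over it, and finally a diffeomorphism whose derivative contains this cocycle. The base is a smooth analogue of the $T,T^{-1}$ transformation \cite{Ka82}. Along many of its orbits, one direction is strongly contracted for $n$ steps and then expanded for $n$ steps. A small translation at the turning point produces a large phase shift, and a positivity argument shows that these shifts cannot cancel.

\paragraph{The base.}
Let $\T=\R/\Z$ and $U=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $b=(3+\sqrt5)/2$, and let $v$ be the vector with $Uv=bv$ and first coordinate $1/(2\pi)$. Let $N$ be the quotient of $\T\times\R\times\T^2$ by the group generated by
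\begin{equation}\label{eq:deck}
(y,s,z)\mapsto(y,s-1,Uz).
\end{equation}
It is a closed $4$-manifold, with probability volume $dx=dy\,ds\,dz$.

On the cylinder $\T\times\R$, let $\psi$ be the time-one map of the divergence free field
\[
\dot y=\sin(2\pi y)\cos(2\pi s),\qquad\dot s=-\cos(2\pi y)\sin(2\pi s).
\]
It commutes with $s\mapsto s+1$. Let $\ell\ge1$ be a Lipschitz constant for $\psi$ and $\psi^{-1}$. We have $\psi^j(1/4,0)=(y_j,0)$, where $(y_j)_{j\in\Z}$ increases from $0$ to $1/2$. So there are $\delta\in(0,1/4)$ and a smooth function $\varphi:\T\to\R$ such that, on the $\delta$-neighborhood of $y_j$, we have $\varphi=-1$ if $j\le0$ and $\varphi=1$ if $j\ge1$.

Fix a positive integer $K$ with
\begin{equation}\label{eq:K}
b^{K\gamma}\ge4\ell^2 .
\end{equation}
Let $\Psi$ be the map $\psi$ followed by the twist $(y,s)\mapsto(y,s+K\varphi(y))$. Define
\[
g_t(y,s,z)=(y',s',z+tb^{-s'}v),\qquad(y',s')=\Psi(y,s).
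\]
This map commutes with \eqref{eq:deck}, so $(g_t)$ is a smooth conservative family on $N$. For $q\in\T\times\R$, let $s_i(q)$ be the second coordinate of $\Psi^iq$. For $j\ge0$,
\begin{equation}\label{eq:iter}
g_t^j(q,z)=\bigl(\Psi^jq,\ z+t\,\xi_j(q)\,v\bigr),\qquad\xi_j(q)=\sum_{i=1}^jb^{-s_i(q)} .
\end{equation}

\begin{lemma}\label{lem:turn}
For each $n\ge1$ there is a set $D_n\subset\T\times\R$ of area $\pi\delta^2\ell^{-2n}$ on which
\[
|s_0|<\tfrac14,\qquad|s_{2n}|<\tfrac14,\qquad\tfrac12b^{Kn}\le\xi_{2n}\le5b^{Kn}.
\]
\end{lemma}

\begin{proof}
Let $D_n$ be the preimage under $\psi^n$ of the open disc of radius $\delta\ell^{-n}$ about $(y_0,0)$. For $q\in D_n$ and $0\le j\le2n$, the point $\psi^jq$ is within $\delta$ of $(y_{j-n},0)$. Near these points the twist is an integer translation in $s$, which commutes with $\psi$. By induction,
\[
\Psi^jq=\psi^jq-\bigl(0,K\min(j,2n-j)\bigr).
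\]
So $|s_j+K\min(j,2n-j)|<1/4$, and $b^{Kn-1/4}\le\xi_{2n}\le2b^{Kn+1/4}/(1-b^{-1})$.
\end{proof}

Let $\chi:\R\to[0,1]$ be smooth, supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. Writing $z_1$ for the first coordinate of $z$, put
\[
a(y,s,z)=\sum_{i\in\Z}\chi(s-i)\cos\bigl(2\pi(U^iz)_1\bigr).
\]
This function is invariant under \eqref{eq:deck}. It defines a smooth function on $N$ with $|a|\le1$.

\begin{lemma}\label{lem:pos}
For $\nu=(j_1,\dots,j_r)\in\Z^r$ let $I_\nu(t)=\int_N\prod_{i=1}^ra(g_t^{j_i}x)\,dx$. Then $I_\nu(t)\le I_\nu(0)$ for all $t$. For $\nu=(-2n,0)$ we have moreover
\[
I_\nu(0)-I_\nu(t)\ge\frac12\int_{D_n}\bigl(1-\cos(t\,\xi_{2n}(q))\bigr)\,dq .
\]
\end{lemma}

\begin{proof}
Since $g_t$ preserves the volume, we may shift the indices so that the smallest is $0$. We integrate over the fundamental domain $\T\times[-1/2,1/2)\times\T^2$. Fix $q$. By \eqref{eq:iter}, the $i$-th factor has the form $c_i\cos(2\pi k_i\cdot z+t\,\omega_i)$, where $c_i\ge0$, $k_i\in\Z^2$ and $\omega_i\in\R$ do not depend on $z$ or $t$. The integral over $z$ is therefore
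\[
2^{-r}c_1\cdots c_r\sum_{\epsilon}\cos\Bigl(t\sum_i\epsilon_i\omega_i\Bigr),
\]
where the sum runs over those $\epsilon\in\{\pm1\}^r$ with $\sum_i\epsilon_ik_i=0$. For every $q$, this is maximal at $t=0$. For the indices $(0,2n)$ and $q\in D_n$, the integral over $z$ is
\[
\int_{\T^2}\cos(2\pi z_1)\cos(2\pi z_1+t\,\xi_{2n})\,dz=\tfrac12\cos(t\,\xi_{2n}).\qedhere
\]
\end{proof}

\paragraph{The cocycle.}
Over $g_t$ consider
\[
A(x)=\begin{pmatrix}1&-a(x)/10\\ a(x)/10&1/2\end{pmatrix}.
\]
It acts on the lines $\R(1,p)$ by the maps $\phi_a(p)=(a/10+p/2)/(1-ap/10)$. For $|a|\le1$, the map $\phi_a$ sends $[-1/4,1/4]$ into itself, and on that interval
\[
0<\phi_a'(p)=\frac{1/2+a^2/100}{(1-ap/10)^2}\le\frac35 .
\]
Write $a_j=a\circ g_t^j$. The functions $p^{(r)}_t=\phi_{a_{-1}}\circ\dots\circ\phi_{a_{-r}}(0)$ converge, uniformly in $(t,x)$, to a function $p_t$. The line field $\R(1,p_t)$ is invariant.

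In the frame $(1,p_t),(0,1)$ the cocycle is upper triangular. Its first diagonal entry is $1-ap_t/10$, and the ratio of the second to the first is $\phi'_a(p_t)\le3/5$. The invariant line therefore has a continuous invariant complement, given by a convergent series, and dominates it. The integrated exponent of the line is
\[
L(t)=\int_N\log\bigl(1-ap_t/10\bigr)\,dx .
\]

\begin{lemma}\label{lem:cusp}
There is $c>0$ such that $L(t)\ge L(0)+c|t|^\gamma$ for all small $t$.
\end{lemma}

\begin{proof}
The power series of $\phi_a(p)$ in $(a,p)$ has nonnegative coefficients. Hence $p_t^{(r)}$ is a power series in $a_{-1},\dots,a_{-r}$ with nonnegative coefficients, whose sum is $\phi_1^{\circ r}(0)\le1/4$. Its linear part is $\sum_{j=1}^r2^{1-j}a_{-j}/10$.

It follows that $-\log(1-a_0p_t^{(r)}/10)$ is a power series in $a_0,\dots,a_{-r}$ with nonnegative summable coefficients, which do not depend on $t$. For $r\ge2n$, the coefficient of $a_{-2n}a_0$ is $2^{1-2n}/100$. We integrate term by term, apply Lemma \ref{lem:pos} to each monomial, and let $r\to\infty$. This gives, for every $n\ge1$,
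\[
L(t)-L(0)\ge\frac{4^{-n}}{100}\int_{D_n}\bigl(1-\cos(t\,\xi_{2n})\bigr)\,dq .
\]
Given a small $t\ne0$, choose $n\ge1$ with $b^{-K}<5b^{Kn}|t|\le1$. By Lemma \ref{lem:turn}, we have $b^{-K}/10\le|t|\xi_{2n}\le1$ on $D_n$. So there is $c>0$, independent of $t$, with
\[
L(t)-L(0)\ge c\,(4\ell^2)^{-n}\ge c\,b^{-K\gamma n}\ge c\,|t|^\gamma ,
\]
where the second inequality is \eqref{eq:K}.
\end{proof}

\paragraph{The diffeomorphism.}
Let $\Gamma$ be a cocompact lattice in $SL(3,\R)$, which exists by \cite{Bor63}. Let $M=N\times SL(3,\R)/\Gamma$, a closed manifold of dimension $12$. For a large constant $\mu$ and $|t|<1$, put
\[
\widehat A(x)=\begin{pmatrix}\mu A(x)&0\\0&(\mu^2\det A(x))^{-1}\end{pmatrix},
\qquad f_t(x,h\Gamma)=\bigl(g_t(x),\widehat A(x)h\Gamma\bigr).
\]
This smooth family preserves the product of $dx$ and the Haar measure. We identify the tangent spaces of $SL(3,\R)/\Gamma$ with $\mathfrak{sl}(3,\R)$ by means of right-invariant vector fields. Then
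\[
Df_t(w,Y)=\bigl(Dg_t\,w,\ \Ad(\widehat A)Y+d\widehat A(w)\widehat A^{-1}\bigr).
\]
Write $\mathfrak{sl}(3,\R)=\mathfrak n^+\oplus\mathfrak l\oplus\mathfrak n^-$ for the upper right block, the block diagonal part and the lower left block. The term $d\widehat A(w)\widehat A^{-1}$ lies in $\mathfrak l$ and does not depend on $\mu$. So the splitting
\begin{equation}\label{eq:split}
TM=\mathfrak n^+\oplus(TN\oplus\mathfrak l)\oplus\mathfrak n^-
\end{equation}
is invariant, and the action on the middle bundle does not depend on $\mu$. On $\mathfrak n^+\simeq\R^2$ the derivative acts by $\mu^3(\det A)A$, and on $\mathfrak n^-$ by the inverse transpose of this matrix. For large $\mu$, the splitting \eqref{eq:split} is partially hyperbolic.

Let $E_t=\R(1,p_t)\subset\mathfrak n^+$, and let $E'_t\subset\mathfrak n^+$ be its invariant complement. Put $F'=TN\oplus\mathfrak l\oplus\mathfrak n^-$ and $F_t=E_t'\oplus F'$. With $u_n=\|Df_t^n|_{E_t}\|$, we have
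\[
u_n\ge C^{-1}(\mu^3/3)^n,\qquad\|Df_t^n|_{E_t'}\|\le C(3/5)^nu_n,\qquad\|Df_t^n|_{F'}\|\le C_1^n,
\]
where $C_1\ge1$ does not depend on $\mu\ge1$. Choose $\mu$ so large that also $(\mu^3/3)^\eta\ge2C_1$. Then $E_t$ is uniformly expanded and dominates $F_t$. Since $E_t'$ is a line,
\[
\|\wedge^2Df_t^n|_{F_t}\|\le C\,C_1^nu_n\le C2^{-n}u_n^{1+\eta}.
\]
This is item 3 of the theorem.

The number $d_0=\int_N\log\det A\,dx$ does not depend on $t$, and $\lambda(t)=3\log\mu+d_0+L(t)$. So item 1 follows from Lemma \ref{lem:cusp}.

For item 2 we use Pesin's formula \cite{Pe77}: the entropy of an invariant volume under a $C^2$ diffeomorphism is the integral of the sum of the positive Lyapunov exponents. The exponents of a block triangular cocycle are those of its diagonal blocks, which contribute as follows.
\begin{itemize}
\item The block $\mathfrak n^+$ contributes $6\log\mu+3d_0$, and $\mathfrak n^-$ contributes nothing.
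\item On $\mathfrak l\simeq\mathfrak{gl}(2,\R)$ the action is conjugation by $A$. If $\chi_1>\chi_2$ are the exponents of $A$, those of $\mathfrak l$ are $\pm(\chi_1-\chi_2),0,0$. The contribution is $2L(t)-d_0$.
\item The derivative $Dg_t$ is triangular with respect to the tori $\T^2$. For a metric whose restriction to these tori is flat and depends only on $s$, its diagonal blocks depend only on $(y,s)$. As $\Psi$ does not depend on $t$, neither does the contribution of $TN$.
\end{itemize}
Thus $h_m(f_t)-2L(t)$ is constant, which proves item 2. For $d>12$ we take the product of $f_t$ with the identity of $\T^{d-12}$, and add the new directions to $F'$.\qed

\appendix
\section{Cone estimates}\label{app}

Assume (H2). If a plane $\V\subset T_xM$ is the graph of a linear map $E_x\to F_x$, we call the norm of that map the \emph{slope} of $\V$. The slope of a graph $\F$ of a linear map $F_x\to E_x$ is defined in the same way. Recall that $\varepsilon=1/(2C_0)$. The following facts are standard.

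\begin{lemma}\label{lem:cone}\leavevmode
\begin{enumerate}
\item If $\V$ and $\F$ have slope at most $\varepsilon$, then $Df^j\V$ and $Df^{-j}\F$ have slope at most $\theta^j/2$ for all $j\ge0$.
\item If $\V,\F\subset T_xM$ have slope at most $1/2$, they are complementary. The projection onto $\V$ along $\F$ is uniformly bounded, and uniformly Lipschitz in the two linear maps.
\item If $\V$ and $Df^j\V$ have slope at most $1/2$, then $Df^j|_\V=I_2\circ Df^j|_E\circ I_1$, where the isomorphisms $I_1,I_2$ and their inverses are uniformly bounded. The same holds for $\F$ and $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image under $Df^j$ of the graph of $G:E\to F$ is the graph of $Df^j|_F\circ G\circ(Df^j|_E)^{-1}$. The preimage of the graph of $G':F\to E$ is the graph of $(Df^j|_E)^{-1}\circ G'\circ Df^j|_F$. So item 1 follows from (H2).

The angle between $E$ and $F$ is bounded below, so we may use the maximum norm on $E\oplus F$. The map $(e,e')\mapsto(e+G'e',Ge+e')$ sends $E$ to $\V$ and $F$ to $\F$. It differs from the identity by an operator of norm at most $1/2$, and it conjugates the projection onto $E$ along $F$ to the projection onto $\V$ along $\F$. This gives item 2.

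For item 3, the projection onto $E$ along $F$ commutes with $Df$. Its restriction to a plane of slope at most $1/2$ is a bounded isomorphism onto $E$ with bounded inverse. The argument for $\F$ is the same.
\end{proof}

\end{document}
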